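\documentclass[11pt,reqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof that Dehornoy Quotients are Dual Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crawford showed that a finite, nondegenerate, involutive solution to the Yang--Baxter equation gives an infinite family of dual reflection groups for each twisted algebra of its structure monoid. We prove this from the definitions, using one induction on word length and the orbit--stabiliser theorem. The proof needs no structure group, braces, Garside theory or cycle set calculus. We also deduce the Artin--Schelter regularity of the algebra from that of its identity component, so that no earlier theorem about the Yang--Baxter equation is assumed.
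\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, the Chevalley--Shephard--Todd Theorem identifies reflection groups as the finite linear groups whose invariants form a polynomial ring. One noncommutative variant replaces the polynomial ring by an Artin--Schelter (AS) regular algebra $A$, and the group action by a grading. The grading group $G$ is called a \emph{dual reflection group} when the identity component $A_{1_G}$ is AS regular too \cite{KKZ}. Crawford \cite{Cr} recently explained examples from \cite{GKMV,BR} by a single theorem, which produces dual reflection groups from any finite, nondegenerate, involutive solution $r:X^2\to X^2$ to the Yang--Baxter equation.

Crawford's proof imports its main step from Dehornoy \cite[Proposition 5.2]{De15}, who constructed the groups in question and found their orders and kernels. Several proofs of that step are available. The short one in \cite{De13} takes as known both the $I$-structure of the structure monoid \cite{GV} and its Garside structure. It constructs a congruence on the monoid and extends it to the group of fractions. In \cite{De15} these prerequisites are derived from a calculus of iterated cycle set operations. Feingesicht \cite[Section 1]{Fe} starts from the bijection between the structure group and $\ZZ^X$ due to \cite{ESS}, makes the group into a brace, and factors out an ideal contained in the socle. Lebed and Vendramin \cite{LV} obtain more general finite quotients using bijective $1$-cocycles. The purpose of this paper is to give a proof which dispenses with these prerequisites.

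\subsection{Main results}

Let $n=|X|$, let $M$ be the structure monoid of $r$, and let $\alpha:M\times M\to\Bbbk^\times$ be a normalised $2$-cocycle, where $\Bbbk$ is any field. Let $c$ be a Dehornoy class of $r$, for instance the minimal one. Each $x\in X$ determines a word $a_x$ of length $c$, written $\nu(x^c)$ in \cite{Cr}. Definitions are given in Section \ref{sec:prelim}. We prove Crawford's theorem in its full form \cite[Theorems 1.2 and 3.2]{Cr}.

\begin{theorem}[Theorems \ref{thm:main} and \ref{thm:regular}]\label{thm:intro}
For every $k\geq1$, imposing the relations $a_x^k=1$ $(x\in X)$ on $M$ gives a group $G_k$ of order $(ck)^n$, which grades the AS regular algebra $A=\Bbbk^\alpha M$. The identity component $A_{1_{G_k}}$ is a quantum polynomial ring on the $n$ elements $a_x^k$, so $G_k$ is a dual reflection group for $A$. This ring is commutative if $\alpha$ is pulled back from $G_k$.
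\end{theorem}

The argument runs as follows. The monoid $M$ acts on $\ZZ^X$ by affine maps. A single induction shows that left divisibility in $M$ can be read off from where elements send the origin. Since $a_x^k$ acts as translation by $ck$ in the direction $x$, the quotient $G_k$ acts on $(\ZZ/ck\ZZ)^X$, and we find that this action is simply transitive. This gives both the order of $G_k$ and the identity component. In particular, we never embed $M$ in a group, construct a congruence, or check that a subgroup is normal.

Section \ref{sec:main} contains this argument, which replaces the proof in \cite{Cr} together with everything it takes from \cite{De15}. The regularity of $A$ itself is quoted in \cite{Cr} from Gateva-Ivanova and Van den Bergh \cite{GV}, and a reader content with that reference may stop there. Section \ref{sec:regular} gives a short proof of this fact as well.

The results are not new; the contribution is the shorter route to them. The affine action comes from \cite{ESS,GV,JO}, and the operation $*$ below is Rump's \cite{Ru}. Lemma \ref{lem:class} and its proof are essentially Dehornoy's, and Lemma \ref{lem:translation} is a form of his lemma on the words $a_x$ \cite{De13}. Lemma \ref{lem:divides} is also known, and its second part is the $I$-structure of \cite{GV}. In \cite{De13,Fe} its first part is deduced from the $I$-structure. We reverse that order and prove both parts directly. The resolution in Section \ref{sec:regular} is the Koszul complex (cf.\ \cite[Section 5]{Cr}), written in the manner of Taylor's resolution of a monomial ideal, and the comparison of $\Ext$ groups there is a standard depth argument.

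\section{Preliminaries}\label{sec:prelim}

\subsection{Regular algebras and gradings}

A connected graded $\Bbbk$-algebra $A$ is \emph{AS regular of dimension $n$} if it has finite GK dimension and global dimension $n$, and if, on both sides, $\Ext^i_A(\Bbbk,A)$ vanishes for $i\neq n$ and is the same shift of $\Bbbk$ for $i=n$. Its injective dimension is then also $n$. We use two textbook facts about such algebras.
\begin{enumerate}
\item The left and right global dimensions of a connected graded algebra both equal the length of a minimal free resolution of $\Bbbk$.
\item A \emph{quantum polynomial ring} $\Bbbk\langle t_1,\dots,t_n\rangle/\langle t_it_j-q_{ij}t_jt_i\rangle$, where $q_{ii}=q_{ij}q_{ji}=1$ and the $t_i$ have positive degrees, is noetherian and AS regular of dimension $n$.
\end{enumerate}

Given a monoid $M$ and a normalised $2$-cocycle $\alpha:M\times M\to\Bbbk^\times$, the algebra $\Bbbk^\alpha M$ has basis $M$ and product $a\star b=\alpha(a,b)\,ab$. A homomorphism $\pi$ from $M$ to a group $G$ grades this algebra, the component of degree $g$ having basis $\pi^{-1}(g)$.

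\subsection{Solutions and structure monoids}

From now on, $X$ is a set of finite size $n\geq1$ and $r(x,y)=(\lambda_x(y),\rho_y(x))$ is a nondegenerate, involutive solution. This means that all $\lambda_x$ and $\rho_y$ are permutations of $X$, that $r^2=\id$, and that
\[
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
\]
The \emph{structure monoid} $M$ has generators $X$ and a relation $xy=zw$ whenever $r(x,y)=(z,w)$. We write $\ell(a)$ for the length of $a\in M$.

Put $x*y=\lambda_x^{-1}(y)$. Then $r(x,x*y)=(y,w)$ for some $w$, and applying $r$ again gives $\lambda_y(w)=x$. Hence
\begin{equation}\label{eq:r}
r(x,x*y)=(y,y*x).
\end{equation}
Every pair in $X^2$ has the form $(x,x*y)$, so the defining relations of $M$ are
\begin{equation}\label{eq:relations}
x(x*y)=y(y*x)\qquad(x,y\in X).
\end{equation}
Evaluating both sides of the Yang--Baxter equation at $(x,x*y,z)$ and comparing first coordinates gives
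\begin{equation}\label{eq:lambda}
\lambda_x\lambda_{x*y}=\lambda_y\lambda_{y*x}.
\end{equation}

\subsection{The Dehornoy class}

For $x,y\in X$, define two sequences by
\[
x_0=x,\qquad y_0=y,\qquad x_{i+1}=x_i*x_i,\qquad y_{i+1}=x_i*y_i.
\]
These are the recursions defining $x_i=\Omega_{i+1}(x,\dots,x,x)$ and $y_i=\Omega_{i+1}(x,\dots,x,y)$ in \cite{Cr,De15}, so the next definition agrees with the one used there.

\begin{defn}
The solution has \emph{Dehornoy class} $c\geq1$ if $y_c=y$ for all $x,y\in X$. In this case we put $a_x=x_0x_1\cdots x_{c-1}\in M$.
\end{defn}

\begin{lemma}\label{lem:class}
The solution $r$ has a Dehornoy class.
\end{lemma}

\begin{proof}
Let $F(x,y)=(x*x,x*y)$, so that $F^i(x,y)=(x_i,y_i)$. If $z=x*x$, then $\rho_z(x)=z$ by \eqref{eq:r}. Thus $F(x,y)$ determines $x$, and then $y=\lambda_x(x*y)$. So $F$ permutes the finite set $X^2$, and its order is a Dehornoy class.
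\end{proof}

We fix a Dehornoy class $c$.

\section{The Dehornoy quotients are dual reflection groups}\label{sec:main}

Let $\{e_x\}$ be the standard basis of $\ZZ^X$, on which permutations of $X$ act by $\sigma e_x=e_{\sigma(x)}$. We order $\ZZ^X$ coordinatewise. Let $x\in X$ act on $\ZZ^X$ by
\[
x\cdot u=e_x+\lambda_xu.
\]
Then $x\cdot((x*y)\cdot u)=e_x+e_y+\lambda_x\lambda_{x*y}u$, which is symmetric in $x$ and $y$ by \eqref{eq:lambda}. The relations \eqref{eq:relations} are therefore respected, and we have an action of $M$. Write it as $a\cdot u=v(a)+\lambda_au$, where $v(a)=a\cdot0$ and $\lambda_a$ is a permutation of $X$. Then
\begin{equation}\label{eq:v}
v(ab)=v(a)+\lambda_av(b),\qquad\lambda_{ab}=\lambda_a\lambda_b,\qquad v(x)=e_x.
\end{equation}
In particular, $v(a)$ lies in $\NN^X$ and its coordinates sum to $\ell(a)$.

\begin{lemma}\label{lem:divides}
\leavevmode
\begin{enumerate}
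\item For $a,b\in M$, we have $a\in bM$ if and only if $v(b)\leq v(a)$.
\item The map $v:M\to\NN^X$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Necessity is clear from \eqref{eq:v}. For sufficiency we use induction on $\ell(a)$. We may assume that $b=yb'$ with $y\in X$. Then $e_y\leq v(b)\leq v(a)$, so $a\neq1$; write $a=xa'$ with $x\in X$. If $x\neq y$, then $e_y\leq e_x+\lambda_xv(a')$ gives $e_{x*y}\leq v(a')$. By induction $a'=(x*y)a''$ for some $a''\in M$, and so
\[
a=x(x*y)a''=y(y*x)a''.
\]
Thus, whether or not $x=y$, we can write $a=ya_1$. Subtracting $e_y$ from $v(yb')\leq v(ya_1)$ and applying $\lambda_y^{-1}$ gives $v(b')\leq v(a_1)$. By induction $a_1\in b'M$, and hence $a\in bM$.

(2) If $v(a)=v(b)$, then $a\in bM$ and $\ell(a)=\ell(b)$, so $a=b$. The image of $v$ contains $0$. It is closed under adding any $e_y$, because $v(az)=v(a)+e_y$ for $z=\lambda_a^{-1}(y)$.
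\end{proof}

\begin{lemma}\label{lem:translation}
The element $a_x$ acts on $\ZZ^X$ as translation by $ce_x$.
\end{lemma}

\begin{proof}
Since $\lambda_{x_i}(y_{i+1})=y_i$, we have $\lambda_{x_0}\cdots\lambda_{x_{m-1}}(y_m)=y$ for all $m\geq0$ and $y\in X$. The case $m=c$ says that $\lambda_{a_x}=\id$. The case $y=x$ says that each letter $x_m$ of $a_x$ contributes $e_x$ to $v(a_x)$ in \eqref{eq:v}.
\end{proof}

Fix $k\geq1$, and put $d=ck$ and $b_x=a_x^k$. Thus $b_x$ acts as translation by $de_x$. Let $\pi:M\to G_k$ be the quotient of the monoid $M$ by the relations $b_x=1$ $(x\in X)$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item $G_k$ is a group of order $d^n$, and $\pi^{-1}(1)$ is the free commutative monoid on the $b_x$.
\item The identity component $B$ of $A=\Bbbk^\alpha M$ is the quantum polynomial ring on the $b_x$ with relations
\[
b_x\star b_y=q_{xy}\,b_y\star b_x,\qquad q_{xy}=\frac{\alpha(b_x,b_y)}{\alpha(b_y,b_x)}.
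\]
If $\alpha=\overline\alpha\circ(\pi\times\pi)$ for a $2$-cocycle $\overline\alpha$ on $G_k$, then $B$ is a commutative polynomial ring.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $N=v^{-1}(d\,\NN^X)$. A product in which each $b_x$ occurs $m_x$ times, in any order, is sent by $v$ to $d\sum_x m_xe_x$. As $v$ is injective, the $b_x$ commute and freely generate $N$ as a commutative monoid.

The word $b_x$ begins with $x$, so $\pi(x)$ has a right inverse. Every element of $G_k$ therefore has a right inverse, and $G_k$ is a group.

The action of $M$ descends to $(\ZZ/d\ZZ)^X$, where the $b_x$ act trivially. Hence $G_k$ acts on this set, with $\pi(a)\cdot0=v(a)\bmod d$. The action is transitive because $v$ maps onto $\NN^X$. If $\pi(a)$ fixes $0$, then $a\in N$, so $a$ is a product of the $b_x$ and $\pi(a)=1$. This shows that $\pi^{-1}(1)=N$ and that the stabiliser of $0$ is trivial. By the orbit--stabiliser theorem, $|G_k|=d^n$.

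(2) The algebra $B$ has basis $N$, and the displayed relations hold because $b_xb_y=b_yb_x$ in $M$. Order $X$. Up to nonzero scalars, the ordered $\star$-monomials in the $b_x$ list the elements of $N$ once each. The natural map from the quantum polynomial ring to $B$ thus takes the ordered monomials, which span, to a basis, and so is an isomorphism. If $\alpha$ is pulled back, then $q_{xy}=\overline\alpha(1,1)/\overline\alpha(1,1)=1$.
\end{proof}

Since $G_k$ is a group, its presentation may equally be read as a group presentation. The degrees $\pi(x)$ of the generators of $A$ generate $G_k$, so the grading is inner-faithful.

\begin{example}
Let $\sigma$ be a permutation of $X$ of order $c$, and let $r(x,y)=(\sigma^{-1}(y),\sigma(x))$. Then $x*y=\sigma(y)$, the minimal Dehornoy class is $c$, and $a_x=x\,\sigma(x)\cdots\sigma^{c-1}(x)$.

For $X=\{x,y\}$ and $\sigma=(x\;y)$, the monoid is $\langle x,y\mid x^2=y^2\rangle$. It acts on $\ZZ^2$ by the glide reflections $x\cdot(i,j)=(j+1,i)$ and $y\cdot(i,j)=(j,i+1)$. The translations $(xy)^k$ and $(yx)^k$ generate the identity component for a group of order $4k^2$.

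For $X=\{x,y,z\}$ and $\sigma=(x\;z\;y)$, the relations are $x^2=yz$, $y^2=zx$ and $z^2=xy$. We obtain the groups of order $27k^3$ from \cite{BR}, and the identity component is generated by $(xzy)^k$, $(zyx)^k$ and $(yxz)^k$.
\end{example}

\section{Regularity of the twisted structure algebra}\label{sec:regular}

It remains to see that $A=\Bbbk^\alpha M$, graded by length, is AS regular. We keep the notation $d$, $N$ and $B$ from Section \ref{sec:main}.

\begin{lemma}\label{lem:free}
The algebra $A$ is a free $B$-module of rank $d^n$ on each side.
\end{lemma}

\begin{proof}
Let $R$ be the set of $s\in M$ for which every coordinate of $v(s)$ is less than $d$. For $b\in N$ and $s\in R$, we have $v(bs)=v(b)+v(s)$ and $v(sb)=v(s)+\lambda_sv(b)$, and $\lambda_s$ permutes $d\,\NN^X$. By Lemma \ref{lem:divides}\,(2) and division with remainder, both $(b,s)\mapsto bs$ and $(b,s)\mapsto sb$ are bijections $N\times R\to M$. So $R$ is a basis on each side.
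\end{proof}

\begin{theorem}[{\cite{GV}}]\label{thm:regular}
The algebra $A$ is noetherian, Koszul, and AS regular of dimension $n$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:free}, $A$ is noetherian. By Lemma \ref{lem:divides}\,(2), its Hilbert series is $(1-t)^{-n}$, so it has GK dimension $n$.

We first resolve the right module $\Bbbk$. For $I\subseteq X$, let $m_I\in M$ satisfy $v(m_I)=\sum_{x\in I}e_x$, and put $J_I=m_I\star A$. This right ideal is free of rank one, since $v(m_Ia)$ determines $v(a)$ and hence $a$. By Lemma \ref{lem:divides}\,(1), it has vector space basis $\{a\in M\mid I\subseteq\supp v(a)\}$. Order $X$ and form the complex
\[
0\to P_n\to\dots\to P_1\to P_0\to0,\qquad P_j=\bigoplus_{|I|=j}J_I,
\]
whose differential on $J_I$ is the alternating sum of the inclusions $J_I\subseteq J_{I\setminus\{x\}}$ for $x\in I$. As a complex of vector spaces, $P_\bullet$ is the direct sum over $a\in M$ of the augmented chain complexes of the simplices with vertex sets $\supp v(a)$. These are exact for $a\neq1$, while $a=1$ contributes $\Bbbk$ in degree $0$. Hence $P_\bullet$ is a free resolution of $\Bbbk$, and $P_j$ has $\binom nj$ generators, all of degree $j$. It is linear, and therefore minimal. So $A$ is Koszul of global dimension $n$, and $\Ext^n_A(\Bbbk,A)\neq0$.

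Let $i$ be least with $\Ext^i_A(\Bbbk,A)\neq0$. The graded right $A$-module $E=\Bbbk\otimes_BA$ is finite-dimensional, with $E/E_{\geq1}=\Bbbk$. All graded composition factors of $E_{\geq1}$ are shifts of $\Bbbk$, so $\Ext^{i-1}_A(E_{\geq1},A)=0$. The long exact sequence now gives
\[
0\neq\Ext^i_A(\Bbbk,A)\hookrightarrow\Ext^i_A(E,A)\cong\Ext^i_B(\Bbbk,A)\cong\Ext^i_B(\Bbbk,B)^{\oplus d^n},
\]
where the two isomorphisms use that $A$ is a free left and a free right $B$-module, respectively. As $B$ is a quantum polynomial ring in $n$ variables, this forces $i=n$.

The complex $P^*=\Hom_A(P_\bullet,A)$ therefore has cohomology only in degree $n$. Taking Euler characteristics, the Hilbert series of $\Ext^n_A(\Bbbk,A)$ is
\[
\frac1{(1-t)^n}\sum_{j=0}^n(-1)^{n-j}\binom njt^{-j}=t^{-n},
\]
so $\Ext^n_A(\Bbbk,A)\cong\Bbbk[n]$. Finally, $P^*$ is now a free resolution of the left module $\Bbbk[n]$, and its dual is $P_\bullet$. This gives the same $\Ext$ groups on the other side.
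\end{proof}

By Theorems \ref{thm:main} and \ref{thm:regular}, both $A$ and $A_{1_{G_k}}$ are AS regular. This completes the proof of Theorem \ref{thm:intro}.

\end{document}
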